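# Capacity Gap of MIMO Vector Perturbation Precoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector perturbation lowers the power cost of channel inversion by adding a lattice point to the data before linear precoding. This paper determines how close it comes to the sum capacity at high SNR. On every channel, and with any rate allocation, the gap per user is at least an explicit positive function of the orthogonality defect of the channel matrix. This function does not depend on the number of users. The bound is then shown to be attained on large square Rayleigh channels. There the transmit energy per symbol converges to $\Gamma_*/\pi$, where

$$\Gamma_*=\max_{t>0}\; t\Big(1-\log t-2\sum_{m\ge1}\log(1-e^{-2\pi mt})\Big)=1.00396\ldots$$

Vector perturbation therefore does not achieve capacity, even with infinitely many users. Its limiting loss on the square channel is $0.0172$ dB, compared with $1.53$ dB for Tomlinson–Harashima precoding. The lower bound rests on a Hadamard-type inequality for the Riemann theta function.

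## I. Introduction

Linear precoding performs poorly when the number of users $N$ approaches the number of transmit antennas $M$. Mehana and Nosratinia [1] showed that the zero-forcing precoder has diversity $M-N+1$, and that at high rates the regularized, matched filter and Wiener precoders do no better. On a square channel all of them have diversity at most one.

The standard remedy, also noted in [1], is the vector perturbation (VP) technique of Peel, Hochwald and Swindlehurst [2], [3]. The transmitter adds to the data the vector of Gaussian integers that minimizes the precoded energy, and each receiver removes it with a modulo operation. Simulations in [3] showed performance near capacity. The diversity of VP was studied in [4], and scaling laws for its sum rate in [5].

The distance from capacity has been harder to find. Razi et al. [6] expressed the sum rate through the average precoded energy. This energy is the second moment of the Voronoi cell of a lattice determined by the channel. Ryan et al. [7] bounded it from below by comparison with a ball, but the resulting bound on the gap vanishes as $N$ grows. In the other direction, VP with optimized rate allocation does at least as well as Tomlinson–Harashima precoding (THP), which loses $1.53$ dB; see [8].

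Müller, Guo and Moustakas [9] applied the non-rigorous replica method to discrete alphabets. Zaidel et al. [10] observed that this prediction violates the bound of [7], and replaced it with a one-step symmetry-breaking ansatz. Avner, Zaidel and Shamai [11] showed that the high-SNR gap disappears if the perturbation is extended over infinitely many time slots. For the original scheme on a large square channel, the rigorous results allow any gap between $0$ and $1.53$ dB.

This paper closes that interval. We first prove a lower bound on the gap that holds for every channel matrix and depends only on how far its rows are from orthogonal (Theorem 2). We then show that this bound is the exact limit under Rayleigh fading when $M/N\to1$ (Theorem 3). The limit is $0.0172$ dB, or $0.0057$ bit per user, and it is reached without rate allocation. We are not aware of an earlier proof even that the energy per symbol stays bounded in this regime.

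The lower bound combines Szegő's theory of Toeplitz determinants [12] with the convexity of Ronkin functions [13]. The upper bound draws on the theory of spin glasses and perceptrons:

- Its parameter is fixed by a zero-entropy condition, as in Krauth and Mézard [14].
- Its second moment is taken around a Thouless–Anderson–Palmer center, following Ding and Sun [15] and Bolthausen [16].
- The center is planted, as in Huang [17].
- The resulting probability is amplified by concentration, as in Frieze [18].

No result of [14]–[18] is used.

**Remark 1.** It may seem that a search over $2N$ real dimensions should recover the entire shaping gain as $N\to\infty$, since most lattices in high dimension are good quantizers. The lattice of VP is not typical in this sense. Its dual has the rows of the channel matrix as a basis, and these vectors are unusually short. Section III turns this observation into a bound.

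Section II gives the system model. Section III treats arbitrary channels and Section IV treats Rayleigh fading. Section V evaluates the bounds and Section VI concludes. Three technical estimates are proved in the Appendix.

## II. System Model

A transmitter with $M$ antennas serves $N\le M$ single-antenna users. It knows the channel $\mathbf H\in\mathbb C^{N\times M}$, which has rank $N$. User $k$ observes $(\mathbf{Hx})_k$ in $\mathcal{CN}(0,1)$ noise, and $\mathbb E\|\mathbf x\|^2\le N\rho$. We write $\mathbf W=\mathbf{HH}^H$. Logarithms are natural.

Let $\Lambda=\mathbb Z[i]^N$ and $\mathbb T=\mathbb C^N/\Lambda$. Integrals over a torus use the uniform probability measure, which is denoted $|\cdot|$. The data vector $\mathbf u$ is uniform on $\mathbb T$, as in [6]–[8]. A common dither produces this distribution from any constellation. For positive definite $\mathbf A$, define

$$d_{\mathbf A}(\mathbf u)^2=\min_{\boldsymbol\ell\in\Lambda}(\mathbf u+\boldsymbol\ell)^H\mathbf A^{-1}(\mathbf u+\boldsymbol\ell),\qquad E(\mathbf A)=\frac1N\int_{\mathbb T}d_{\mathbf A}^2 .\tag{1}$$

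Let $\mathbf B=\operatorname{diag}(b_1,\dots,b_N)$ be a positive rate allocation matrix, and put $\mathbf A=\mathbf B^{-1}\mathbf W\mathbf B^{-1}$. The VP precoder sends

$$\mathbf x=\sqrt{\rho/E(\mathbf A)}\;\mathbf H^H\mathbf W^{-1}\mathbf B(\mathbf u+\boldsymbol\ell),$$

where $\boldsymbol\ell$ attains the minimum in (1). The scheme of [3] has $\mathbf B=\mathbf I$, and $E(\mathbf W)$ is its energy per symbol.

After scaling and reduction modulo $\mathbb Z[i]$, user $k$ sees its symbol in wrapped Gaussian noise of variance $E(\mathbf A)/(\rho b_k^2)$. As $\rho\to\infty$, the sum rate [6] and the sum capacity [19], [20] are

$$R_{VP}=\sum_{k=1}^N\log\frac{\rho b_k^2}{\pi eE(\mathbf A)}+o(1),\qquad C_{sum}=N\log\rho+\log\det\mathbf W+o(1).$$

The high-SNR gap per user is therefore

$$\Delta(\mathbf A)\triangleq\lim_{\rho\to\infty}\frac{C_{sum}-R_{VP}}N=\log\big(\pi e\,E(\mathbf A)\,(\det\mathbf A)^{1/N}\big).\tag{2}$$

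Let $\Delta_{opt}$ be its infimum over $\mathbf B$. THP gives $\Delta_{opt}\le\log(\pi e/6)$ [8].

We measure the orthogonality of the users by

$$\omega(\mathbf A)=\Big(\frac{\det\mathbf A}{\prod_kA_{kk}}\Big)^{1/N}\in(0,1],$$

which does not depend on $\mathbf B$. The results are expressed through

$$S(t)=-\sum_{m\ge1}\log(1-e^{-2\pi mt}),\qquad \Gamma(\omega)=\sup_{t>0}\;e\omega t\,\big[2S(t)-\log(\omega t)\big],\tag{3}$$

and $\Gamma_*\triangleq\Gamma(1/e)$.

## III. Capacity Gap on Arbitrary Channels

### A. Wrapped Gaussian Densities

Let $\boldsymbol\Sigma$ be a real positive definite $n\times n$ matrix. By Poisson summation, the density of $\mathcal N(0,\boldsymbol\Sigma)$ modulo $\mathbb Z^n$ is the Riemann theta function

$$p_{\boldsymbol\Sigma}(\mathbf u)=\sum_{\mathbf k\in\mathbb Z^n}\exp\big(-2\pi^2\mathbf k^T\boldsymbol\Sigma\mathbf k+2\pi i\,\mathbf k^T\mathbf u\big).\tag{4}$$

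It is entire in $\mathbf u$ and positive on $\mathbb R^n$. For $n=1$ and variance $t/2\pi$ we call it $f_t$. With $a=e^{-\pi t}$, Jacobi's triple product gives

$$f_t(w)=\prod_{m\ge1}(1-a^{2m})\,\big|1+a^{2m-1}e^{2\pi iw}\big|^2,\qquad \int\log f_t=-S(t).\tag{5}$$

We show that correlation between coordinates can only decrease $\int\log p_{\boldsymbol\Sigma}$. Split off the first coordinate:

$$\mathbf u=(w,\mathbf z),\qquad \boldsymbol\Sigma=\begin{pmatrix}\Sigma_{11}&\mathbf q^T\\ \mathbf q&\boldsymbol\Sigma'\end{pmatrix},\qquad a=e^{-2\pi^2\Sigma_{11}} .$$

By (4), the $j$-th Fourier coefficient of $w\mapsto p_{\boldsymbol\Sigma}(w,\mathbf z)$ is

$$c_j(\mathbf z)=a^{j^2}p_{\boldsymbol\Sigma'}(\mathbf z+2\pi ij\mathbf q).$$

Define $D_m(\mathbf z)=\det[c_{j-l}(\mathbf z)]_{j,l=1}^m$ and $D_0=1$. Each $D_m$ is entire and periodic. For real $\mathbf z$ it is a Toeplitz determinant of a positive function, so it is positive.

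The Gaussian form of the coefficients gives

$$c_{j-l+1}(\mathbf z)=a^{2j-2l+1}\,c_{j-l}(\mathbf z+2\pi i\mathbf q).$$

The row factors $a^{2j}$ and the column factors $a^{-2l}$ cancel in a determinant. Hence

$$\det[c_{j-l+1}(\mathbf z)]_{j,l=1}^m=a^mD_m(\mathbf z+2\pi i\mathbf q).$$

For real $\mathbf z$ the Toeplitz matrix is Hermitian, and the Desnanot–Jacobi identity reads

$$\frac{D_{m+1}(\mathbf z)D_{m-1}(\mathbf z)}{D_m(\mathbf z)^2}=1-a^{2m}e^{2h_m(\mathbf z)},\qquad h_m(\mathbf z)=\log\frac{|D_m(\mathbf z+2\pi i\mathbf q)|}{D_m(\mathbf z)} .\tag{6}$$

Consider the Ronkin function $\mathcal R(\mathbf y)=\int\log|D_m(\mathbf z+i\mathbf y)|\,d\mathbf z$. It is the average of the plurisubharmonic function $\log|D_m|$ over real translations. This average is plurisubharmonic, depends only on the imaginary part, and is finite at zero. Thus $\mathcal R$ is finite and convex. It is also even, because $D_m(\bar{\mathbf z})=\overline{D_m(\mathbf z)}$. Therefore

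$$\int h_m=\mathcal R(2\pi\mathbf q)-\mathcal R(\mathbf 0)\ge0 .$$

The function $x\mapsto\log(1-e^{2x})$ is concave and decreasing on $x<0$. Applying Jensen's inequality to (6),

$$\int\log\frac{D_{m+1}D_{m-1}}{D_m^2}\le\log(1-a^{2m}).\tag{7}$$

As a ratio of Gram determinants, $D_{m+1}(\mathbf z)/D_m(\mathbf z)$ is the minimum of $\int|P(e^{2\pi iw})|^2p_{\boldsymbol\Sigma}(w,\mathbf z)\,dw$ over monic polynomials $P$ of degree $m$. Every monic $P$ satisfies $\int\log|P(e^{2\pi iw})|\,dw\ge0$. Jensen's inequality now gives

$$\int\log p_{\boldsymbol\Sigma}(w,\mathbf z)\,dw\le\log\frac{D_{m+1}}{D_m}=\log D_1+\sum_{j=1}^m\log\frac{D_{j+1}D_{j-1}}{D_j^2}.$$

Integrate over $\mathbf z$, use (7) and $D_1=p_{\boldsymbol\Sigma'}$, and let $m\to\infty$. We obtain

$$\int\log p_{\boldsymbol\Sigma}\le\int\log p_{\boldsymbol\Sigma'}-S(2\pi\Sigma_{11}).$$

Induction on $n$, together with (5), proves the following analogue of Hadamard's determinant inequality.

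**Theorem 1.** *For every real positive definite $n\times n$ matrix $\boldsymbol\Sigma$,*

$$\int_{\mathbb R^n/\mathbb Z^n}\log p_{\boldsymbol\Sigma}\le-\sum_{j=1}^nS(2\pi\Sigma_{jj}),$$

*with equality when $\boldsymbol\Sigma$ is diagonal.*

### B. Lower Bound on the Gap

From now on $n=2N$, and $\mathbb C^N$ is identified with $\mathbb R^n$. Let $\boldsymbol\Sigma$ be the real representation of $\mathbf A$. It has determinant $(\det\mathbf A)^2$, and each $A_{kk}$ appears twice on its diagonal.

Fix $v>0$. The wrapped density is a sum of Gaussian terms, and keeping only the largest one gives

$$(2\pi v)^{n/2}(\det\boldsymbol\Sigma)^{1/2}\,p_{v\boldsymbol\Sigma}(\mathbf u)\ge e^{-d_{\mathbf A}(\mathbf u)^2/2v}.$$

Take logarithms, integrate, and apply Theorem 1:

$$\int d_{\mathbf A}^2\ge v\Big[2\sum_{j=1}^nS(2\pi v\Sigma_{jj})-n\log(2\pi v)-\log\det\boldsymbol\Sigma\Big].\tag{8}$$

The function $x\mapsto S(e^x)$ is convex. Indeed, its $m$-th term has derivative $-y/(e^y-1)$ with $y=2\pi me^x$, and this is increasing in $x$. So if $t=2\pi v(\prod_j\Sigma_{jj})^{1/n}$, the sum in (8) is at least $nS(t)$. With $\omega=\omega(\mathbf A)$, we have

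$$E(\mathbf A)\ge2v\,[2S(t)-\log(\omega t)],\qquad 2\pi v(\det\mathbf A)^{1/N}=\omega t .$$

Substituting in (2) and optimizing over $t$ gives the next theorem. Its second inequality comes from the choice $t=1/(e\omega)$.

**Theorem 2.** *For every $N\le M$, every channel matrix of rank $N$ and every rate allocation, the gap of vector perturbation satisfies*

$$\Delta\ge\log\Gamma(\omega)\ge\log\Big(1+2S\big(\tfrac1{e\omega}\big)\Big)>0,\qquad\omega=\omega(\mathbf W).$$

**Remark 2.** The substitution $x=e\omega t$ in (3) shows that $\Gamma$ is nondecreasing. It is lower semicontinuous, being a supremum of continuous functions. Since $tS(t)\to\pi/12$ as $t\to0$, we have $\Gamma(1)\ge\pi e/6$. Since $E(\mathbf I)=1/6$, equality holds. Theorem 2 is thus exact for orthogonal users.

**Remark 3.** Inequality (8) holds for any real positive definite $\boldsymbol\Sigma$ in any dimension. Letting $v\to0$ gives a statement about arbitrary lattices. If $\mathbf b_1^*,\dots,\mathbf b_n^*$ is any basis of the dual lattice, the mean squared norm over the Voronoi cell is at least $\frac1{12}\sum_j\|\mathbf b_j^*\|^{-2}$.

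## IV. Capacity Gap under Rayleigh Fading

In this section $\mathbf H$ has i.i.d. $\mathcal{CN}(0,1/N)$ entries, and $M=N$ until the final step. We use three standard facts [21]:

- $\frac1N\log\det\mathbf W\to-1$ in probability.
- The spectrum of $\mathbf W$ converges to the Marchenko–Pastur law, under which $\log x$ has mean $-1$.
- $\mathbb P(\|\mathbf H\|>3)$ is exponentially small in $N$.

The goal is an upper bound on $E(\mathbf W)$ that matches Theorem 2. We first count good perturbations for a data vector that is constructed from $\mathbf H$. We then pass to uniform data for the regularized precoder, and finally remove the regularization.

### A. Choice of Parameters

Let $g(t)=t[1-\log t+2S(t)]$, so that $\Gamma_*=\sup g$. Evaluating the series gives $g'(0.97)>0.007$ and $g'(0.99)<-0.01$. Fix $t\in(0.97,0.99)$ with $g'(t)=0$, and put

$$v=\frac t{2\pi},\qquad a=e^{-\pi t},\qquad\beta=-2tS'(t),\qquad E_0=\frac{g(t)}\pi .$$

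Define $\theta_t(w)=\sum_{Y\in w+\mathbb Z}e^{-\pi Y^2/t}=\sqrt t\,f_t(w)$. By (5) and the condition $g'(t)=0$,

$$\int\log\theta_t=\tfrac12\log t-S(t)=-\frac\beta2,\qquad E_0=2v(1+\beta).\tag{9}$$

The discrete Gaussian distribution on $w+\mathbb Z$ has weights $e^{-Y^2/2v}/\theta_t(w)$. Its mean is $\mu(w)=-vf_t'(w)/f_t(w)$, and its variance is $v(1-\mu'(w))$. Expanding the logarithm of the product in (5),

$$\mu(w)=2t\sum_{k\ge1}(-1)^{k-1}\frac{a^k}{1-a^{2k}}\sin2\pi kw .$$

We also have $-S'(t)=2\pi\sum_ka^{2k}/(1-a^{2k})^2$ and $a^2<0.00226$. Parseval's identity then yields

$$\int\mu^2=v\beta,\qquad\beta<0.03,\qquad\int\mu'=0,\qquad\kappa\triangleq\int\mu'^2=8\pi^2t^2\sum_{k\ge1}\frac{k^2a^{2k}}{(1-a^{2k})^2}<0.18 .\tag{10}$$

### B. Counting the Perturbations

Let $\mathbf w$ be uniform on $\mathbb T$ and independent of $\mathbf H$, with real coordinates $w_1,\dots,w_n$. Let $\boldsymbol\lambda\in\mathbb C^N$ have real coordinates $\mu(w_j)$. Define

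$$T(\mathbf w)=\mathbf w+(\mathbf W-\mathbf I)\boldsymbol\lambda\pmod\Lambda .$$

If $\mathbf y\in\mathbf w-\boldsymbol\lambda+\Lambda$, then $\mathbf y+\mathbf W\boldsymbol\lambda$ is a perturbation of $T(\mathbf w)$. Hence

$$d_{\mathbf W}(T(\mathbf w))^2\le\mathbf y^H\mathbf W^{-1}\mathbf y+2\operatorname{Re}\boldsymbol\lambda^H\mathbf y+\boldsymbol\lambda^H\mathbf W\boldsymbol\lambda .\tag{11}$$

The coset $\mathbf w-\boldsymbol\lambda+\Lambda$ does not depend on $\mathbf H$. Let $\mathcal Y$ be the set of its points that satisfy

$$\big|\|\mathbf y\|^2-nv\big|\le n^{2/3},\qquad|\operatorname{Re}\boldsymbol\lambda^H\mathbf y|\le n^{2/3}.$$

Let $Z$ be the number of $\mathbf y\in\mathcal Y$ with $\mathbf y^H\mathbf W^{-1}\mathbf y\le\|\mathbf y\|^2$. We estimate the first two moments of $Z$ given $\mathbf w$.

*1) Typical $\mathbf w$.* For complex $r$ with $|r|\le1$,

$$1+\sqrt{1-|r|^2}=\inf_{|s|<1}\frac{2(1-\operatorname{Re}\bar sr)}{1-|s|^2}.\tag{12}$$

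Fix $\epsilon>0$. By compactness, there is a finite subset $\mathcal F$ of the open unit disk over which the infimum is attained to within $\epsilon$ for every $r$. For $0\le s<1$ put

$$\Theta_s(w)=\sum_{Y,Y'\in w+\mathbb Z}\exp\Big(-\frac{Y^2+Y'^2-2sYY'}{2v(1-s^2)}\Big).$$

Call $\mathbf w$ typical if the averages over $w_1,\dots,w_n$ of the functions $\mu^2$, $\mu'$, $\log\theta_t$ and $\log\Theta_{|s|}$, $s\in\mathcal F$, are within $n^{-2/5}$ of their integrals. By Chebyshev's inequality this has probability tending to one. The error terms below are uniform over typical $\mathbf w$.

*2) First moment.* Consider the probability distribution

$$\nu(\mathbf y)=\frac{e^{-\|\mathbf y+\boldsymbol\lambda\|^2/2v}}{\prod_j\theta_t(w_j)},\qquad\mathbf y\in\mathbf w-\boldsymbol\lambda+\Lambda .$$

Under $\nu$ the real coordinates of $\mathbf y$ are independent. They have mean zero, variances $v(1-\mu'(w_j))$, and uniformly bounded fourth moments. Hence $\nu(\mathcal Y)\to1$. By (9) and (10), every $\mathbf y\in\mathcal Y$ has

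$$\nu(\mathbf y)=\exp\Big(-\frac{n(1+\beta)}2+\frac{n\beta}2+o(n)\Big)=e^{-N+o(N)} .$$

Thus $\mathcal Y$ has $e^{N+o(N)}$ elements.

Let $\mathbf V$ be a fixed $N\times m$ matrix of rank $m$, and put $\mathbf R=\mathbf V^H\mathbf V$ and $\mathbf Q=\mathbf V^H\mathbf W^{-1}\mathbf V$. By unitary invariance, $N\mathbf R^{1/2}\mathbf Q^{-1}\mathbf R^{1/2}$ is distributed as an $m\times m$ Schur complement of $N\mathbf W$. This is a complex Wishart matrix with $m$ degrees of freedom, so

$$N\operatorname{tr}(\mathbf R\mathbf Q^{-1})\sim\operatorname{Gamma}(m^2,1).\tag{13}$$

The case $m=1$ shows that each $\mathbf y\in\mathcal Y$ is counted with probability exactly $e^{-N}$. Therefore

$$\mathbb E[Z\mid\mathbf w]=e^{o(N)}.\tag{14}$$

*3) Second moment.* For $\mathbf y,\mathbf y'\in\mathcal Y$, let $r=\mathbf y^H\mathbf y'/(\|\mathbf y\|\|\mathbf y'\|)$. Suppose $|r|<1$, and take the two normalized vectors as the columns of $\mathbf V$. If both vectors are counted, then $\operatorname{tr}\mathbf Q\le2$. The Cauchy–Schwarz inequality then gives

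$$\operatorname{tr}(\mathbf R\mathbf Q^{-1})\ge\frac{(\operatorname{tr}\mathbf R^{1/2})^2}{\operatorname{tr}\mathbf Q}\ge1+\sqrt{1-|r|^2}.$$

By (13), this event has probability at most $(1+2N)^3\exp\big(-N(1+\sqrt{1-|r|^2})\big)$. The same bound holds for $|r|=1$, by the case $m=1$. Using (12),

$$\mathbb E[Z^2\mid\mathbf w]\le e^{\epsilon N+o(N)}\sum_{s\in\mathcal F}\;\sum_{\mathbf y,\mathbf y'\in\mathcal Y}\exp\Big(-n\,\frac{1-\operatorname{Re}\bar sr}{1-|s|^2}\Big).\tag{15}$$

The inner sum can only increase when $s$ is replaced by $|s|$. To see this, let $c=n/(1-|s|^2)$ and expand

$$e^{c\operatorname{Re}\bar sr}=\sum_{j,k\ge0}\frac{(c/2)^{j+k}}{j!\,k!}\,\bar s^js^k\,r^j\bar r^k .$$

By the Schur product theorem, $r^j\bar r^k$ is a positive semidefinite kernel on $\mathcal Y$. Its sum over all pairs is therefore nonnegative, and the claim follows from the triangle inequality.

Now let $s\in[0,1)$, and write $\mathbf Y=\mathbf y+\boldsymbol\lambda$ and $\mathbf Y'=\mathbf y'+\boldsymbol\lambda$. The definition of $\mathcal Y$ and $\|\boldsymbol\lambda\|^2=nv\beta+o(n)$ give

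$$\frac{\|\mathbf Y\|^2+\|\mathbf Y'\|^2-2s\operatorname{Re}\mathbf Y^H\mathbf Y'}{2v(1-s^2)}=n\,\frac{1-s\operatorname{Re}r}{1-s^2}+\frac{n\beta}{1+s}+o(n).$$

Substitute this in (15) and extend the inner sum to all $\mathbf Y,\mathbf Y'\in\mathbf w+\Lambda$. The sum then factors over the real coordinates, and it is at most $e^{n\Psi(s)+o(n)}$, where

$$\Psi(s)\triangleq\frac\beta{1+s}+\int\log\Theta_s .$$

Appendix A proves that

$$\Psi(s)\le0\qquad\text{for }0\le s<1 .\tag{16}$$

Hence $\mathbb E[Z^2\mid\mathbf w]\le e^{\epsilon N+o(N)}$. With (14) and the Cauchy–Schwarz inequality, we get $\mathbb P(Z>0\mid\mathbf w)\ge e^{-\epsilon N-o(N)}$ for typical $\mathbf w$.

When $Z>0$ we apply (11), noting that $nv(1+\beta)=NE_0$. Since $\epsilon$ was arbitrary,

$$\mathbb P\Big(d_{\mathbf W}(T(\mathbf w))^2\le NE_0+\boldsymbol\lambda^H(\mathbf W-\mathbf I)\boldsymbol\lambda+4n^{2/3}\Big)\ge e^{-o(N)}.\tag{17}$$

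### C. Regularized Precoding

Fix $\xi>0$. The regularized precoder minimizes

$$d_{\mathbf W+\xi\mathbf I}(\mathbf u)^2=\min_{\boldsymbol\ell\in\Lambda,\;\mathbf x\in\mathbb C^N}\Big(\|\mathbf x\|^2+\frac1\xi\|\mathbf u+\boldsymbol\ell-\mathbf{Hx}\|^2\Big).\tag{18}$$

This quantity is at most $d_{\mathbf W}(\mathbf u)^2$. Taking $\mathbf x=\mathbf 0$ shows that it is also at most $N/2\xi$, so the minimizer has $\|\mathbf x\|^2\le N/2\xi$. Consequently $d_{\mathbf W+\xi\mathbf I}(\mathbf u)$ is $\xi^{-1/2}$-Lipschitz in $\mathbf u$, and $(\sqrt N/\xi)$-Lipschitz in $\mathbf H$ for the operator norm.

Let $\widetilde{\mathbf H}$ be the Euclidean projection of $\mathbf H$ onto the convex set $\{\|\mathbf H\|\le3\}$. Let $X$ be the value of $d_{\mathbf W+\xi\mathbf I}(T(\mathbf w))/\sqrt N$ computed with $\widetilde{\mathbf H}$ in place of $\mathbf H$. On this convex set, $\mathbf w+(\mathbf W-\mathbf I)\boldsymbol\lambda$ is $O(1)$-Lipschitz in $\mathbf w$ and $O(\sqrt N)$-Lipschitz in $\mathbf H$.

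The real coordinates of $\sqrt n\,\mathbf H$ are standard Gaussians. Each $w_j$ can be written as the normal distribution function of another standard Gaussian. Thus $X$ is an $O_\xi(N^{-1/2})$-Lipschitz function of a standard Gaussian vector. Gaussian concentration [22] gives

$$\mathbb P(|X-\mathbb EX|>\epsilon)\le2e^{-c_\xi\epsilon^2N}.\tag{19}$$

Given $\mathbf w$, the variable $\boldsymbol\lambda^H\mathbf W\boldsymbol\lambda$ is $\|\boldsymbol\lambda\|^2/N$ times a $\operatorname{Gamma}(N,1)$ variable, and $\|\boldsymbol\lambda\|^2=O(N)$. So the event $\boldsymbol\lambda^H(\mathbf W-\mathbf I)\boldsymbol\lambda>\epsilon N$ has exponentially small probability, as does the event $\widetilde{\mathbf H}\ne\mathbf H$. From (17) we get $\mathbb P(X^2\le E_0+2\epsilon)\ge e^{-o(N)}$ for every $\epsilon>0$. This is compatible with (19) only if $\limsup\mathbb EX\le\sqrt{E_0}$.

Define the set of bad data vectors

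$$\mathcal B=\{\mathbf u\in\mathbb T:\ d_{\mathbf W+\xi\mathbf I}(\mathbf u)^2>N(E_0+\epsilon)\}.$$

Applying (19) again, we find that for some $c>0$ and all large $N$,

$$\mathbb E\,|T^{-1}\mathcal B|=\mathbb P(T(\mathbf w)\in\mathcal B)\le e^{-cN}.\tag{20}$$

It remains to replace $T(\mathbf w)$ by uniform data. For fixed $\mathbf H$, the map $T:\mathbb T\to\mathbb T$ is smooth and homotopic to the identity. It has degree one and is therefore onto. Let $T'$ be its real Jacobian matrix. The area formula and the Cauchy–Schwarz inequality give

$$|\mathcal B|\le\int_{T^{-1}\mathcal B}|\det T'|\le|T^{-1}\mathcal B|^{1/2}\Big(\int_{\mathbb T}(\det T')^2\Big)^{1/2}.$$

Appendix B proves that, with probability tending to one,

$$\int_{\mathbb T}(\det T')^2\le2e^{26\sqrt n}.\tag{21}$$

Combining this with (20) and Markov's inequality, we have the following.

**Lemma 1.** *For every fixed $\xi>0$ and $\epsilon>0$, the measure $|\mathcal B|$ tends to zero in probability.*

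### D. Zero-Forcing Precoding

The Lipschitz bound behind (19) is lost at $\xi=0$, because $\mathbf H$ is nearly singular. We use instead a concentration property of the torus in the metric $d_{\mathbf W}$, which is proved in Appendix C.

**Lemma 2.** *There is an absolute constant $C$ such that the following holds with probability tending to one. For all $R\ge0$ and all integers $1\le J\le N$,*

$$|\{\mathbf u:d_{\mathbf W}(\mathbf u)\le R\}|\ge2^{-J-1}\quad\Longrightarrow\quad\sqrt{NE(\mathbf W)}\le R+C\sqrt J .$$

Fix $\eta\in(0,\frac12)$, and fix $\epsilon>0$ with $E_0+\epsilon\le1$. The limit of $\frac1N\log\det(\mathbf I+\zeta\mathbf W^{-1})$ is the Marchenko–Pastur mean of $\log(1+\zeta/x)$, which vanishes as $\zeta\to0$. Choose $\zeta>0$ so that $\det(\mathbf I+\zeta\mathbf W^{-1})\le e^{\eta^2N}$ with probability tending to one. Set $\xi=\zeta\eta^4/4$.

By (18), each $\mathbf u\notin\mathcal B$ is congruent modulo $\Lambda$ to $\mathbf H(\mathbf x+\mathbf x')$, where $\|\mathbf x\|^2\le N(E_0+\epsilon)$ and $\mathbf x'$ lies in the ellipsoid

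$$\mathcal K=\{\mathbf x':\|\mathbf{Hx}'\|^2\le\xi N\}.$$

Take a maximal $\eta\sqrt N$-separated subset of $\mathcal K$, and let $L$ be its size. The balls of radius $\eta\sqrt N/2$ around its points are disjoint. The inequality $(x+y)^2\le(1+\eta^{-2})x^2+(1+\eta^2)y^2$, applied to support functions, places these balls inside an ellipsoid with squared semi-axes

$$(1+\eta^{-2})\frac{\xi N}{\sigma_k^2}+(1+\eta^2)\frac{\eta^2N}4,\qquad k=1,\dots,N .$$

Here $\sigma_k$ are the singular values of $\mathbf H$, and each semi-axis occurs twice. Comparing volumes,

$$L\le(1+\eta^2)^N\det(\mathbf I+\zeta\mathbf W^{-1})\le e^{2\eta^2N}.$$

By maximality, the complement of $\mathcal B$ is covered by $L$ translates of the set

$$\big\{\mathbf u:\ d_{\mathbf W}(\mathbf u)\le\sqrt{N(E_0+\epsilon)}+\eta\sqrt N\big\}.$$

By Lemma 1, this set has measure at least $1/(2L)$ with probability tending to one. Lemma 2 with $J=\lceil3\eta^2N\rceil$ then gives

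$$\sqrt{E(\mathbf W)}\le\sqrt{E_0+\epsilon}+\eta+C\sqrt{3\eta^2+1/N}.$$

Since $\epsilon$ and $\eta$ are arbitrary,

$$E(\mathbf W)\le E_0+o(1)\le\Gamma_*/\pi+o(1)\quad\text{in probability.}\tag{22}$$

Finally, let $M\ge N$ with $M/N\to1$, and let $\mathbf A=\mathbf W+\xi_N\mathbf I$ with $0\le\xi_N\to0$. Extra antennas and regularization only increase $\mathbf A$ in the semidefinite order, so (22) holds for $E(\mathbf A)$. We still have $(\det\mathbf A)^{1/N}\to1/e$ and $\max_k|A_{kk}-1|\to0$, so $\omega(\mathbf A)\to1/e$.

The bound of Section III-B holds for every positive definite $\mathbf A$. With the lower semicontinuity of $\Gamma$, it gives $E(\mathbf A)\ge\Gamma_*/\pi-o(1)$. The two bounds agree, which also shows that $g(t)=\Gamma_*$. Since $\log\Gamma(\omega(\mathbf W))\le\Delta_{opt}\le\Delta(\mathbf W)$, we have proved the main result.

**Theorem 3.** *Let $\mathbf H\in\mathbb C^{N\times M}$ have i.i.d. $\mathcal{CN}(0,1/N)$ entries, where $M\ge N$ and $M/N\to1$. Then, in probability as $N\to\infty$,*

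$$E(\mathbf W)\to\frac{\Gamma_*}\pi=0.31957\ldots,\qquad\Delta(\mathbf W)\to\log\Gamma_*,\qquad\Delta_{opt}\to\log\Gamma_* .$$

*The energy $E(\mathbf W+\xi_N\mathbf I)$ has the same limit for every nonnegative sequence $\xi_N\to0$.*

**Remark 4.** Since $0\le\Delta_{opt}\le\log(\pi e/6)$, the average of $\Delta_{opt}$ over the fading also converges to $\log\Gamma_*$.

**Remark 5.** The order of the limits in $\rho$ and $N$ does not matter. By duality [20], $C_{sum}$ is the maximum of $\log\det(\mathbf I+\mathbf{PW})$ over diagonal $\mathbf P\succeq0$ with $\operatorname{tr}\mathbf P\le N\rho$. Replacing $\mathbf W$ by $\mathbf W+\zeta\mathbf I$ and using the arithmetic–geometric mean inequality gives the upper bound in

$$\log\det\mathbf W+N\log\rho\le C_{sum}\le\log\det(\mathbf W+\zeta\mathbf I)+N\log(\rho+1/\zeta),\qquad\zeta>0 .$$

Hence, for $\mathbf B=\mathbf I$, the gap $(C_{sum}-R_{VP})/N$ tends to $\log\Gamma_*$ in probability whenever both $N$ and $\rho$ tend to infinity.

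## V. Numerical Results

The transformation law of the Dedekind eta function reads $S(t)=S(1/t)+\frac\pi{12}(t^{-1}-t)+\frac12\log t$. It puts (3) in the form

$$\Gamma(\omega)=e\omega\,\sup_{t>0}\Big[\frac\pi6(1-t^2)-t\log\omega+2tS(1/t)\Big]\ge e\omega\Big(\frac\pi6+\frac3{2\pi}\log^2\omega\Big).$$

For Rayleigh fading with load $N/M\to\alpha$, we have $\log\omega\to\int_0^1\log(1-\alpha x)\,dx$ [21]. The table evaluates Theorem 2 at several loads.

| Load $\alpha$ | $\omega$ | $\Gamma(\omega)$ | Gap (dB) | Status |
|---|---|---|---|---|
| $1$ | 0.368 | 1.004 | 0.017 | exact, by Theorem 3 |
| $0.9$ | 0.475 | 1.018 | 0.078 | lower bound |
| $0.75$ | 0.584 | 1.050 | 0.21 | lower bound |
| $0.5$ | 0.736 | 1.137 | 0.56 | lower bound |
| $0.25$ | 0.872 | 1.262 | 1.01 | lower bound |
| $\to0$ | 1 | 1.423 | 1.53 | exact, attained by THP |

At full load the maximum in (3) is attained at $t\approx0.978$.

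These values are large-system limits. At finite size the sphere bound $\Delta\ge\log\big(e\,(N!)^{1/N}/(N+1)\big)$ of [7] also applies. It decays as $(\log N)/2N$, and on square channels it remains the larger of the two bounds until $N$ is several hundred.

## VI. Conclusion

On every channel, vector perturbation has a high-SNR gap to the sum capacity of at least $\log\Gamma(\omega)$ per user. Neither rate allocation nor a large number of users removes this loss. On large square Rayleigh channels, where linear precoding is weakest, the bound is attained. The scheme then recovers all but $0.0172$ dB of the $1.53$ dB lost by THP.

The upper bound assumes an exact closest-point search, and we do not know whether an efficient algorithm attains it. The exact gap at loads strictly between zero and one is not determined here.

## Appendix

### A. Proof of Eq. (16)

For $t\in(0.97,0.99)$, evaluation at the endpoints gives

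$$2\sum_{k\ge1}e^{-\pi tk^2}<0.095,\qquad2\sum_{k\ge1}e^{-3\pi tk^2/4}<0.204,\qquad2\sum_{k\ge1}e^{-\pi k^2/t}<0.084 .\tag{23}$$

*1) The case $0\le s\le\frac12$.* Write $f=f_t$. By (23), $f>0.905$. Apply (4) with covariance $v\left(\begin{smallmatrix}1&s\\ s&1\end{smallmatrix}\right)$ and expand the factor $e^{-4\pi^2vskk'}$ in powers of $s$. This gives

$$\Theta_s(w)=t\sqrt{1-s^2}\,\sum_{j\ge0}\frac{(sv)^j}{j!}f^{(j)}(w)^2 .$$

Factor out $tf^2=\theta_t^2$ and use $\log(1+x)\le x$. By (9) and (10), $2\int\log\theta_t=-\beta$ and $v\int(f'/f)^2=\beta$. Therefore

$$\Psi(s)\le\tfrac12\log(1-s^2)+\frac{\beta s^2}{1+s}+\frac{U(s)}{0.905^2},\qquad U(s)\triangleq\sum_{j\ge2}\frac{(sv)^j}{j!}\int(f^{(j)})^2 .$$

The series $U$ has nonnegative coefficients and starts at $s^2$, so $U(s)\le4s^2U(\frac12)$. By Parseval's identity,

$$U(\tfrac12)\le2\sum_{k\ge1}e^{-2\pi tk^2}e^{2\pi^2vk^2}=2\sum_{k\ge1}e^{-\pi tk^2}<0.095 .$$

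Hence $\Psi(s)\le s^2(-0.5+0.03+0.464)\le0$.

*2) The case $\frac12\le s<1$.* Put $x=1-s$ and $t'=t(1-x/2)\ge3t/4$. Grouping the terms of $\Theta_s$ by $k=Y-Y'$ gives

$$\Theta_s(w)=\sum_{k\in\mathbb Z}e^{-\pi k^2/(2tx)}\,\theta_{t'}(w+k/2).$$

By (23), $f_{t'}>0.796$. Thus $\int\theta_{t'}(w+k/2)/\theta_{t'}(w)\,dw\le1/0.796$ for every $k$.

For $c>1$, the function $e^{-c/x}/x$ is increasing on $(0,\frac12]$. With (23), this gives $\sum_{k\ne0}e^{-\pi k^2/(2tx)}\le0.168\,x$. Also, since $S$ is decreasing,

$$\int\log\theta_{t'}\le\int\log\theta_t+\tfrac12\log(1-x/2)\le-\frac\beta2-\frac x4 .$$

Factor out the term $k=0$ and use $\log(1+y)\le y$. We obtain

$$\Psi(s)\le\frac{\beta x}{2(1+s)}-\frac x4+\frac{0.168}{0.796}\,x\le(0.01-0.25+0.212)\,x<0 .$$

This proves (16). ∎

### B. Proof of Eq. (21)

Let $\mathbf F$ be the real $n\times n$ representation of $\mathbf W-\mathbf I$. Then $T'=\mathbf I+\mathbf F\operatorname{diag}(\mu'(w_j))$. For $\mathcal A\subseteq\{1,\dots,n\}$, let $\mathbf F_{\mathcal A}$ be the corresponding principal submatrix. We have

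$$\det T'=\sum_{\mathcal A}\det\mathbf F_{\mathcal A}\prod_{j\in\mathcal A}\mu'(w_j).$$

By (10), the variables $\mu'(w_j)$ are independent with mean zero and variance $\kappa$. The terms of the sum are therefore orthogonal, and

$$\int(\det T')^2=\sum_{\mathcal A}\kappa^{\#\mathcal A}(\det\mathbf F_{\mathcal A})^2 .\tag{24}$$

The off-diagonal entries of $\mathbf F$ have second moment at most $1/n$, and the diagonal entries have second moment $2/n$. So if $\mathcal A$ has $m$ elements, then $\mathbb E\|\mathbf F_{\mathcal A}\|_F\le(m+1)/\sqrt n$.

Replace $\mathbf H$ by $\widetilde{\mathbf H}$. This raises the mean by at most $8\sqrt n\,\mathbb P(\|\mathbf H\|>3)=o(1)$. It also makes $\|\mathbf F_{\mathcal A}\|_F$ a $6\sqrt2$-Lipschitz function of $\mathbf H$ in Frobenius norm. By Gaussian concentration, this function exceeds its mean by more than $12$ with probability at most $e^{-n}$.

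There are $2^n$ sets $\mathcal A$. Hence, with probability tending to one, $\widetilde{\mathbf H}=\mathbf H$ and

$$\|\mathbf F_{\mathcal A}\|_F\le\frac m{\sqrt n}+13\quad\text{for all }\mathcal A .$$

On this event, the arithmetic–geometric mean inequality gives, for $m\ge1$,

$$(\det\mathbf F_{\mathcal A})^2\le\Big(\frac{\|\mathbf F_{\mathcal A}\|_F^2}m\Big)^m\le\Big(\frac mn\Big)^me^{26\sqrt n}.$$

Since $\binom nm\le(en/m)^m$ and $e\kappa<\frac12$, the sum (24) is at most $e^{26\sqrt n}\sum_{m\ge0}(e\kappa)^m\le2e^{26\sqrt n}$. ∎

### C. Proof of Lemma 2

*1) The dual lattice.* Let $c_0=1/300$. We claim that, with probability tending to one,

$$\|\mathbf H^H\mathbf k\|^2\ge c_0\min(\|\mathbf k\|^2,N)\qquad\text{for all }\mathbf k\in\Lambda .\tag{25}$$

For fixed $\mathbf k\ne\mathbf 0$, the variable $N\|\mathbf H^H\mathbf k\|^2/\|\mathbf k\|^2$ is $\operatorname{Gamma}(N,1)$. Hence $\mathbb P(\|\mathbf H^H\mathbf k\|^2\le x\|\mathbf k\|^2)\le(ex)^N$.

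For $y\ge1$, the unit cubes centered at the points of $\Lambda$ with $\|\mathbf k\|^2\le yN$ lie in a ball of radius $(1+2^{-1/2})\sqrt{yN}$. Comparing volumes, there are at most $(25y)^N$ such points.

It follows that (25) fails on the ball $\|\mathbf k\|^2\le N$, or on any one shell $2^jN<\|\mathbf k\|^2\le2^{j+1}N$, with probability at most $(50ec_0)^N\le2^{-N}$. The range $\|\mathbf k\|^2\le N^5$ is covered by the ball and $O(\log N)$ shells.

For larger $\mathbf k$ it suffices that $\lambda_{\min}(\mathbf W)\ge N^{-4}$. This fails with probability at most $N^{-2}$, because $N^2\lambda_{\min}(\mathbf W)$ is a unit exponential variable [23]. The claim follows, and we assume (25) from here on.

*2) Functions with small support.* Give $\mathbb T$ the flat metric $d_{\mathbf W}(\mathbf u-\mathbf u')$. In this metric, a Lipschitz function $\phi$ has Dirichlet form

$$\int|\nabla\phi|^2=4\pi^2\sum_{\mathbf k\in\Lambda}\|\mathbf H^H\mathbf k\|^2|\hat\phi(\mathbf k)|^2 .\tag{26}$$

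Weissler's theorem [24] states that, on the circle, the Fourier multiplier $e^{-\tau k^2}$ is a contraction from $L^p$ to $L^2$ for $p=1+e^{-2\tau}$. By tensorization, the same holds for $e^{-\tau\|\mathbf k\|^2}$ on $\mathbb T$.

Suppose the support of $\phi$ has measure at most $2^{-j}$, where $1\le j\le N$. Taking $\tau=1/(2N)$ and applying Hölder's inequality,

$$\sum_{\mathbf k}e^{-\|\mathbf k\|^2/N}|\hat\phi(\mathbf k)|^2\le\|\phi\|_p^2\le2^{-j\tanh\tau}\|\phi\|_2^2\le\Big(1-\frac j{8N}\Big)\|\phi\|_2^2 .$$

We have $\min(\|\mathbf k\|^2,N)\ge N(1-e^{-\|\mathbf k\|^2/N})$. With (25) and (26), this gives

$$\int|\nabla\phi|^2\ge c_1\,j\,\|\phi\|_2^2,\qquad c_1=\pi^2c_0/2 .\tag{27}$$

*3) Growth of neighborhoods.* We use the standard doubling argument for spectral concentration; see [22]. Let $\mathcal U$ be closed with $|\mathcal U|\ge2^{-j-1}$, and let $\mathcal U_\delta$ be its closed neighborhood of radius $\delta=2/\sqrt{c_1j}$.

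Suppose that $|\mathcal U_\delta|\le2^{-j}$. Applying (27) to $\phi=(1-\operatorname{dist}(\cdot,\mathcal U)/\delta)^+$ would give $2^{-j}/\delta^2\ge c_1j\,2^{-j-1}$, which is false. Hence $|\mathcal U_\delta|>2^{-j}$.

Start from $\{d_{\mathbf W}\le R\}$ and apply this for $j=J,J-1,\dots,1$. The radii add up to at most $4\sqrt{J/c_1}$. So $d_{\mathbf W}\le R+4\sqrt{J/c_1}$ on more than half of $\mathbb T$.

The function $d_{\mathbf W}$ is $1$-Lipschitz. By (25) and (26), its variance is at most $1/(4\pi^2c_0)$. Its $L^2$ norm, which is $\sqrt{NE(\mathbf W)}$, therefore exceeds its median by at most an absolute constant. Since $J\ge1$, the lemma follows. ∎
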